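# A short proof that almost all finite relation algebras are symmetric and integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koussas proved that almost all finite nonassociative relation algebras, labelled or unlabelled, are symmetric and integral. He deduced an asymptotic formula for their number and a 0–1 law for their atom structures. We give a short proof from the axioms. After one identity atom is deleted, what remains is described by independent coin tosses. A second identity atom or a nontrivial automorphism constrains quadratically many of these tosses. This gives the labelled theorem, the unlabelled theorem and the formula together, along with the exact rate of convergence.

## 1. Results and background

A *nonassociative relation algebra* is a Boolean algebra with a product $xy$, a two-sided identity $1'$ for that product, and a converse operation $x\mapsto\breve x$, satisfying the triangle laws
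$$xy\wedge z=0\iff \breve xz\wedge y=0\iff z\breve y\wedge x=0.$$
It is a *relation algebra* if the product is associative.

A finite algebra is determined by its *atom structure* $A=(U,\breve{\ },I,T)$. Here $U$ is the set of atoms, $I$ is the set of atoms below $1'$ (the *identity atoms*), and $T=\{(a,b,c)\in U^3:c\le ab\}$. The atom structures are exactly the finite structures satisfying the following axioms.

* **(A1)** If $(a,b,c)\in T$, then $(\breve a,c,b)\in T$ and $(c,\breve b,a)\in T$.
* **(A2)** $a=b$ if and only if $(a,i,b)\in T$ for some $i\in I$.

This correspondence is standard (see [5, 6]) and is verified in the appendix. Following [5], we call $A$ *symmetric* if $\breve a=a$ for all $a$, and *integral* if $|I|=1$.

The *labelled proportion* of an isomorphism-invariant property is its proportion among atom structures on $\{1,\dots,n\}$. The *unlabelled proportion* is its proportion among their isomorphism classes. "Almost all" means that both proportions tend to $1$ as $n\to\infty$.

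**Theorem 1.** *Almost all atom structures are symmetric and integral. The labelled and unlabelled proportions of exceptions are both asymptotic to $\binom{n-1}{2}2^{-(n-1)}$. The number of isomorphism classes with $n$ atoms is asymptotic to*
$$2^{\binom{n+1}{3}}\big/(n-1)!.$$

**Theorem 2.** *Almost all atom structures come from relation algebras without zero divisors. Every first-order sentence in the language $\{\breve{\ },I,T\}$ either holds in almost all atom structures or fails in almost all of them.*

Restricting to a class of proportion tending to $1$ changes no limiting proportion. So the first assertion of Theorem 1, the counting formula and the 0–1 law remain true if we impose any combination of associativity, symmetry and integrality. In particular, they hold for the atom structures of relation algebras.

### Previous work

Maddux [7] treated the integral case. He counted these structures asymptotically for each number of self-converse atoms, and showed that almost all are rigid and associative. Alm [1] proved almost sure associativity in a random symmetric model and asked for a 0–1 law.

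Apart from the rate of convergence, the theorems above are due to Koussas [5], whose proof is the only one I know of. He bounds the labelled count by a double sum over the number $i$ of identity atoms and the number of converse pairs. He then estimates the ranges $i=1$, $i=2$, $i=3$ and $i\ge4$ separately. To pass to isomorphism classes, he invokes Maddux's rigidity theorem and a transfer theorem of Freese [4]. The remaining conclusions use Maddux's enumeration and associativity theorems and a Fraïssé limit.

### What is new

The contribution is the proof of Theorem 1, which makes two simplifications.

1. We delete just one identity atom and treat any others as ordinary atoms. The number of identity atoms then never enters the count, so the double sum and its case analysis disappear.
2. We count structures together with an automorphism. Extra identity atoms and nontrivial automorphisms are then removed by one union bound, in each case by looking at a single atom. No separate rigidity, enumeration or transfer theorem is needed.

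The only outside facts used for Theorem 1 are the orbit–stabiliser theorem and the orbit-counting lemma. The latter says that the number of orbits of a finite group is the average number of points fixed by its elements. The exact rate, which is not stated in [5], is a by-product.

Several ingredients are classical. Formula (3) below is Maddux's [7], and we rederive it. Counting isomorphism classes through automorphisms is a standard method (see [3]), and Maddux also estimates automorphisms through the cycles they move (see [8]). Theorem 2 is proved by the usual method of extension axioms [2, 9], applied directly to finite structures.

## 2. Cycles

In an atom structure, converse is an involution. Indeed, given $a$, choose $i\in I$ with $(a,i,a)\in T$. Applying the first rule of (A1) twice gives $(\breve{\breve a},i,a)\in T$, so $\breve{\breve a}=a$ by (A2).

On any set with an involution $\breve{\ }$, the two maps on triples in (A1) are involutions whose product has cube equal to the identity. They therefore define an action of the symmetric group $\mathrm{Sym}(3)$. The images of $(a,b,c)$ are
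$$(a,b,c),\quad(\breve a,c,b),\quad(c,\breve b,a),\quad(\breve b,\breve a,\breve c),\quad(b,\breve c,\breve a),\quad(\breve c,a,\breve b).\tag{1}$$
The orbits are called *cycles*. Each has at most six triples, and (A1) says that $T$ is a union of cycles.

Every identity atom $e$ is self-converse. To see this, choose $i\in I$ with $(e,i,e)\in T$. By (1), both $(\breve e,e,i)$ and $(\breve e,e,\breve i)$ lie in $T$. Thus $\breve e=i$ and $\breve e=\breve i$ by (A2), and so $e=i=\breve e$.

## 3. Proof of Theorem 1

Let $U=\{1,\dots,n\}$, and put
$$m=n-1,\qquad N=\binom{n+1}{3},\qquad\lambda=\binom m2 2^{-m}.$$
Let $\mathcal L$ be the set of atom structures on $U$. Let $\mathcal K$ consist of the integral ones, and $\mathcal S$ of the symmetric integral ones. Let $\mathcal P$ be the set of pairs $(A,g)$ with $A\in\mathcal L$ and $g\in\operatorname{Aut}A$. Identifying $A$ with $(A,\mathrm{id})$, we have
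$$\mathcal S\subseteq\mathcal K\subseteq\mathcal L\subseteq\mathcal P.$$

The isomorphism class of $A$ has $n!/|\operatorname{Aut}A|$ members in $\mathcal L$. Hence
$$\text{each isomorphism class contributes exactly } n! \text{ pairs to }\mathcal P.\tag{2}$$
So unlabelled proportions are proportions in $\mathcal P$. We show that $\mathcal S$ makes up almost all of $\mathcal P$.

### Step 1. Delete one identity atom

A *core* consists of an element $e\in U$, an involution of $D=U\setminus\{e\}$, and a union of cycles $C\subseteq D^3$. The core of $A\in\mathcal L$ is obtained by taking $e=\min I$ and restricting converse and $T$ to $D$.

By (1), every cycle not contained in $D^3$ contains a triple $(a,e,b)$. By (A2), this triple can lie in $T$ only if $a=b$. So $A$ is determined by its core and the two sets $I$ and $J=\{a:(a,e,a)\in T\}$. Therefore **each core comes from at most $4^n n!$ pairs in $\mathcal P$.**

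Each core comes from exactly one integral structure. Indeed, $I=\{e\}$ forces $J=U$. Conversely, put $\breve e=e$ and add to $C$ the cycles $\{(a,e,a),(\breve a,a,e),(e,\breve a,\breve a)\}$ for all $a\in U$. The result satisfies both axioms with $I=\{e\}$. Thus there are $|\mathcal K|$ cores.

### Step 2. Count the cores

Fix $e$ and an involution of $D$ that swaps $p$ pairs. The three transpositions in $\mathrm{Sym}(3)$ fix, respectively, the triples $(x,y,y)$, $(y,x,y)$ and $(y,\breve y,x)$ with $\breve x=x$. The two elements of order three fix the triples $(y,y,\breve y)$. By orbit counting, the number of cycles in $D^3$ is
$$\frac{m^3+3m(m-2p)+2m}{6}=N-mp.\tag{3}$$
Hence $|\mathcal S|=n2^N$, and $|\mathcal K|/|\mathcal S|$ is the sum of $2^{-mp}$ over the involutions of an $m$-element set. An involution is determined by the set of pairs it swaps, so
$$1+\lambda\ \le\ \frac{|\mathcal K|}{|\mathcal S|}\ \le\ (1+2^{-m})^{\binom m2}\ \le\ \exp(\lambda).\tag{4}$$

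### Step 3. Discard everything else

We bound the proportion of cores that come from a pair $(A,g)\in\mathcal P\setminus\mathcal K$. Fix $e$ and the involution of $D$, and choose $C$ by tossing a fair coin for each cycle. There are two ways in which the core can come from such a pair.

*There is a second identity atom $j\in D$.* By (A2), $C$ omits the $m^2-m$ triples $(a,j,b)\in D^3$ with $a\ne b$. These meet at least $(m^2-m)/6$ cycles. For a given $j$, the probability is thus at most $2^{-(m^2-m)/6}$.

*We have $I=\{e\}$ and $g\ne\mathrm{id}$.* Then $g$ restricts to a nonidentity permutation of $D$ that commutes with converse. Fix such a permutation. It permutes the cycles, and we bound the probability that it preserves $C$.

Choose $a$ with $ga\ne a$. If $g$ fixes the cycle of $(a,b,c)$, then $(ga,gb,gc)$ is one of the last five triples in (1). This requires, respectively,
$$gb=c,\qquad ga=c,\qquad ga=\breve b,\qquad ga=b,\qquad\text{or}\qquad ga=\breve c.$$
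Each equation has $m$ solutions $(b,c)\in D^2$. So the number $t$ of cycles moved by $g$ is at least $(m^2-5m)/6$. These cycles form at most $t/2$ orbits under $g$, and the coins must agree on each orbit. The probability is at most $2^{-t/2}\le2^{-(m^2-5m)/12}$.

These bounds do not depend on $e$ or on the involution. Summing over $j$ and $g$, and using Step 1, we obtain
$$\frac{|\mathcal P\setminus\mathcal K|}{|\mathcal K|}\le 4^n n!\left(m\,2^{-(m^2-m)/6}+m!\,2^{-(m^2-5m)/12}\right)=2^{-n^2/12+O(n\log n)}.\tag{5}$$

### Conclusion

We have $\lambda\to0$, and the bound in (5) is $o(\lambda)$. So (4) and (5) give
$$|\mathcal K\setminus\mathcal S|\sim|\mathcal P\setminus\mathcal S|\sim\lambda|\mathcal S|,\qquad|\mathcal P|\sim|\mathcal L|\sim|\mathcal S|=n2^N.\tag{6}$$
In both $\mathcal L$ and $\mathcal P$, the number of members whose structure is not in $\mathcal S$ lies between $|\mathcal K\setminus\mathcal S|$ and $|\mathcal P\setminus\mathcal S|$. Both proportions of exceptions are therefore asymptotic to $\lambda$. By (2), the number of isomorphism classes is $|\mathcal P|/n!\sim2^N/(n-1)!$. ∎

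## 4. Proof of Theorem 2

By (2) and (6), the labelled and unlabelled proportions of any isomorphism-invariant property differ by $o(1)$ from its proportion in $\mathcal S$. So we may work in $\mathcal S$, and by symmetry we may fix the identity atom $e$.

Now (1) lists the permutations of $(a,b,c)$, so $T$ is invariant under permuting coordinates. A triple containing $e$ lies in $T$ exactly when its other two entries are equal. The rest of $T$ is given by one fair coin for each three-element multiset from $D$.

For fixed $k$, consider the following extension property.

> $E_k$: For every $X\subseteq D$ with $|X|\le k$, and every symmetric binary relation $R$ on $X\cup\{*\}$, there is $y\in D\setminus X$ such that, reading the new symbol $*$ as $y$,
> $$(u,v,y)\in T\iff(u,v)\in R\qquad\text{for all }u,v\in X\cup\{y\}.$$

Given $X$ and $R$, a candidate $y$ succeeds when certain coins, at most $r=\binom{k+2}{2}$ in number, take prescribed values. Different candidates use disjoint sets of coins. Hence, for $m\ge k$,
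$$\Pr(E_k\text{ fails})\le n^k\,2^r\,(1-2^{-r})^{m-k}\longrightarrow0.$$

**Associativity and zero divisors.** Assume $E_4$. For atoms $a,b,c,d$, the statements $d\le(ab)c$ and $d\le a(bc)$ say, respectively,
$$\exists y\ \big[(a,b,y),(y,c,d)\in T\big]\qquad\text{and}\qquad\exists y\ \big[(b,c,y),(a,y,d)\in T\big].$$
If none of $a,b,c,d$ is $e$, both hold by $E_4$, with $R$ the full relation. If one of them is $e$, both say that the other three form a triple in $T$. So the product is associative.

Also $ab\ne0$ for all atoms $a,b$. This follows from $E_4$ if $a,b\in D$, and is trivial otherwise. Thus there are no zero divisors.

**The 0–1 law.** Let $A$ and $B$ be symmetric integral atom structures of any sizes, both satisfying $E_k$. Consider an isomorphism $h$ between substructures of $A$ and $B$, whose domain consists of the identity atom and $j$ other atoms.

If $j<k$, then $E_k$ in $B$ lets us extend $h$ to any further atom of $A$. The triples containing the identity atom impose no extra condition, since they depend only on equalities. Likewise, $E_k$ in $A$ lets us add any atom of $B$ to the range. By induction on formulas, $h$ therefore preserves all formulas of quantifier rank at most $k-j$.

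Apply this with $j=0$ to the map matching the two identity atoms. It shows that $A$ and $B$ satisfy the same sentences of quantifier rank at most $k$. So each such sentence holds either in all symmetric integral structures satisfying $E_k$ or in none of them. Since $\Pr(E_k)\to1$, its proportion tends to $1$ or to $0$. ∎

## Appendix. Algebras and atom structures

Take a finite nonassociative relation algebra. By the triangle laws, $x(\bigvee_s y_s)$ is disjoint from $z$ exactly when every $y_s$ is disjoint from $\breve xz$, that is, when every $xy_s$ is disjoint from $z$. So the product preserves joins, including the empty join, in its second argument. The same reasoning applies to the first argument.

The triangle laws also give
$$x\wedge z=0\iff\breve xz\wedge1'=0\iff\breve{\breve x}\wedge z=0\iff\breve z\wedge\breve x=0.$$
Thus converse is an involution preserving disjointness, and hence a Boolean automorphism. The algebra is therefore determined by its atom structure. Axiom (A1) follows from the triangle laws, and (A2) from $a1'=a$.

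Conversely, take a finite structure satisfying (A1) and (A2). On subsets of $U$, define converse pointwise and put
$$XY=\{c:(a,b,c)\in T\text{ for some }a\in X,\ b\in Y\}.$$
By Section 2, $T$ is a union of cycles, which gives the triangle laws. Axiom (A2) gives $XI=X$. It also gives $IX=X$, because $(i,a,b)$ and $(\breve a,i,\breve b)$ lie in the same cycle when $i\in I$.

The two constructions are mutually inverse up to isomorphism and preserve automorphism groups. In particular, labelling the $2^n$ elements of the algebra instead of its $n$ atoms gives the same labelled proportions. In either case an isomorphism class has weight proportional to $1/|\operatorname{Aut}A|$.
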